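\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\sig}{\mathbf B}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The optimal dimension-free rate of deterministic weak approximation of stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately $E[f(X(1,x))]$ can be computed from $M$ values of $f$ when the error bound must not depend on the dimension of the diffusion $X$. Let the drift have $r$ bounded derivatives, the diffusion vector fields $r+1$, and $f$ have $s\leq r$. For a fixed number $d\geq2$ of Brownian motions and $s\geq 2$, the minimal error is $(\log M)^{1-s(r+2)/2}$ up to powers of $\log\log M$. It is attained by a new scheme with model-independent positive weights. For large $d$, $s\geq3$, and $M$ polynomial in $d$, the minimal error has the exact order $(\log d/\log M)^{(s-2)/2}$. In this regime the tree given by cubature on Wiener space is optimal in order among all deterministic algorithms. This lower bound is derived from the strong subadditivity of the von Neumann entropy.
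\end{abstract}

\section{Introduction}
\subsection{The problem and background}
\subsubsection{The problem}
Let $(B^1,\dots,B^d)$ be a standard Brownian motion on $(\Omega,\mathcal F,P)$, put $B^0(t)=t$, and consider the Stratonovich equation
\begin{equation}\label{SDE}
X(t,x)=x+\sum_{i=0}^d\int_0^tV_i(X(u,x))\circ dB^i(u)
\end{equation}
in $\R^N$. We wish to compute $(P_1f)(x)$, where $(P_tf)(x)=E[f(X(t,x))]$, by a deterministic algorithm which evaluates $f$ at $M$ points. We ask for the smallest error that can be guaranteed for all state dimensions $N$ at once.

\subsubsection{Background}
Kusuoka \cite{Kus} and Lyons and Victoir \cite{LV} replace Brownian motion on each of $n$ time steps by a simpler random object whose iterated integrals of low degree have the right expectations. The algorithms of Ninomiya and Victoir \cite{NV} and of Ninomiya and Ninomiya \cite{NN} are practical forms of this idea. When the replacement takes finitely many values, one obtains a deterministic tree whose number $M$ of leaves is exponential in $n$. For $f$ with $s$ bounded derivatives, the usual analysis gives the error $n^{-(s-2)/2}$, that is, $(\log M)^{-(s-2)/2}$. The method extends to equations in Hilbert space \cite{BT}.

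The growth of the tree is the main obstacle to its use. In \cite{NN} it is handled by quasi-Monte Carlo sampling. Another remedy is recombination, introduced by Litterer and Lyons \cite{LL}; see \cite{KCF,MN} for recent work. For fixed $N$, errors that are polynomial in $1/M$ can be achieved \cite{LL,MRY}, but the exponents deteriorate with $N$. It is remarked in \cite[Section 4.5]{EHJK} that no result gives cubature, even with such a reduction, a cost polynomial in both the dimension and the inverse accuracy.

The closest lower bounds come from information-based complexity. Integration of functionals of finite smoothness on path space is intractable \cite{WW}, and the optimal error for Lipschitz functionals of a whole diffusion path is $(\log M)^{-1/2}$ \cite{CDMR}. Hinrichs, Novak, Ullrich and Wo\'zniakowski \cite{HNUW} prove the curse of dimensionality on cubes and balls. On a domain of unit diameter their results cover two dimension-free bounded derivatives. For $s\geq3$ they need a bound on the $s$th derivative which grows with the dimension.

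\subsubsection{Our results}
We find the optimal rate in two regimes, and the answers are very different.

When $d$ is fixed, the order in $\log M$ grows like the \emph{product} of the smoothness of $f$ and that of the vector fields (Theorem~\ref{thm:few}). For $r=s=6$, where the usual analysis gives order $2$, the optimal order is $23$. The reason is that finitely many iterated integrals locate $X(h,x)$ within a distance $\delta=h^{(r+2)/2}$. If moments are matched conditionally on these integrals, the error of one step is $\delta^s$ instead of $h^{s/2}$. We show that polynomially many branches suffice for this, whatever $N$ is.

When $d$ is large this gain disappears, and the tree of \cite{Kus,LV} has the optimal order (Theorem~\ref{thm:many}). No recombination and no choice of a low-discrepancy point set can reduce $\log M$ by more than a constant factor. In neither regime is there a deterministic algorithm of polynomial cost.

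\subsection{Notation}
All functions and vector fields are smooth and bounded, with bounded derivatives. We put $\|F\|_{C^k}=\sum_{j=0}^k\sup_x\|F^{(j)}(x)\|$, where $\|F^{(j)}(x)\|$ is the norm of the $j$th total differential as a multilinear map between Euclidean spaces. The $L^p(P)$-norm is written $\|\cdot\|_p$.

We use the algebraic notation of \cite{NN}. For a word $w=v_{i_1}\cdots v_{i_l}$ in the letters $v_0,\dots,v_d$, the weight $\|w\|$ is its length with $v_0$ counted twice, and $\Phi(w)$ is the differential operator $V_{i_1}\cdots V_{i_l}$. Let
\[
(\sig_t,w)=\int_{0<t_1<\dots<t_l<t}\circ dB^{i_1}(t_1)\cdots\circ dB^{i_l}(t_l).
\]
For any family $g$ of real numbers $(g,w)$ we define the Taylor polynomial
\[
T_k(x,g)=x+\sum_{1\leq\|w\|\leq k}(g,w)\,(\Phi(w)\,\id)(x),
\]
where $\id$ is the identity map of $\R^N$.

Integers $r\geq2$ and $1\leq s\leq r$ are fixed throughout. Positive constants $c,C$ may change from line to line and may depend on $r$, $s$ and the exponent $p$ of a norm. They never depend on $N$, $x$ or the vector fields. They depend on $d$ only in Theorem~\ref{thm:few} and its proof.

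\subsection{Main results}
\begin{definition}
A \emph{model} is a choice of $N$, $x\in\R^N$ and $V_0,\dots,V_d$ such that
\begin{equation}\label{class}
\|V_0\|_{C^r}\leq1,\qquad\sum_{i=1}^d\|V_i\|_{C^{r+1}}^2\leq1 .
\end{equation}
The \emph{minimal error} is
\[
e_d(M)=\sup_{\text{models}}\ \inf_{\mathcal A}\ \sup_{\|f\|_{C^s}\leq1}\left|(P_1f)(x)-\mathcal A(f)\right| .
\]
Here $\mathcal A$ runs over all deterministic algorithms which evaluate $f$, with any of its derivatives, at no more than $M$ adaptively chosen points.
\end{definition}

Condition \eqref{class} gives $r$ bounded derivatives to the It\^o coefficients. The algorithm may use complete knowledge of the model at no cost, which makes lower bounds stronger. Our upper bounds come from algorithms of a much more special form.

\begin{definition}
A \emph{tree scheme} with $n$ steps and $L$ branches consists of paths $\omega_1,\dots,\omega_L$ on $[0,1/n]$, positive weights $\lambda_j$ with sum one, and a one-step solver $\Xi(x,\omega)$. The paths and weights do not depend on the model. The solver uses the vector fields and their derivatives at finitely many points. The output is $(Q^nf)(x)$, where
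\[
(Qu)(x)=\sum_{j=1}^L\lambda_j\,u(\Xi(x,\omega_j)).
\]
It requires $L^n$ values of $f$.
\end{definition}

\begin{theorem}\label{thm:few}
Fix $d\geq2$ and let
\[
\beta=\frac{r+1}2\quad\text{if }s=1,\qquad\beta=\frac{s(r+2)}2-1\quad\text{if }2\leq s\leq r .
\]
Then for all $M\geq16$,
\begin{equation}\label{few}
\frac{c}{(\log M)^{\beta}(\log\log M)^{2\beta+1}}\leq e_d(M)\leq C\,\frac{(\log\log M)^\beta}{(\log M)^\beta}.
\end{equation}
For each $n\geq2$ there is a tree scheme with $n$ steps, at most $n^C$ branches and error at most $Cn^{-\beta}$. The lower bound holds already for equations with two-dimensional additive noise.
\end{theorem}

\begin{theorem}\label{thm:many}
Let $3\leq s\leq r$ and $d\geq2$. The following estimates hold with constants independent of $d$.
\begin{enumerate}
\item[\rm(1)] For all $M\geq2$,
\[
e_d(M)\leq C\left(\frac{\log d}{\log M}\right)^{(s-2)/2}.
\]
This rate is attained by the tree scheme formed from a cubature formula on Wiener space and the solver $T_{s-1}$.
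\item[\rm(2)] If $d\leq M\leq\exp\left(c(\log d)^{3/2}\right)$, then
\[
e_d(M)\geq c\left(\frac{\log d}{\log M}\right)^{(s-2)/2}.
\]
\item[\rm(3)] If $3\leq M\leq e^{cd}$, then $e_d(M)\geq c(\log M)^{-(s-2)/2}$.
\end{enumerate}
Both lower bounds hold already for constant vector fields.
\end{theorem}

\begin{corollary}\label{cor}
Let $M(\varepsilon,d)$ be the least $M$ with $e_d(M)\leq\varepsilon$.
\begin{enumerate}
\item[\rm(1)] For fixed $d\geq2$, $M(\varepsilon,d)=\exp\left(\varepsilon^{-1/\beta+o(1)}\right)$ as $\varepsilon\to0$.
\item[\rm(2)] For $s\geq3$, $0<\varepsilon\leq c$ and all $d\geq d_0(\varepsilon)$,
\[
d^{\,c\,\varepsilon^{-2/(s-2)}}\leq M(\varepsilon,d)\leq d^{\,C\varepsilon^{-2/(s-2)}} .
\]
\end{enumerate}
\end{corollary}

\begin{remark}
No ellipticity, H\"ormander or UFG condition is assumed. The upper bound for $s=1$ is proved by a coupling, so it holds for every Lipschitz payoff.
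\end{remark}

\section{Construction of the schemes}\label{sec:upper}
In this section $h=1/n$. We use Tchakaloff's theorem in the following form \cite{BT0}. Given $K$ integrable random variables on $\Omega$, there is a probability measure on at most $K+1$ points of $\Omega$ under which they have the same expectations.

\subsection{Dimension-free estimates}
Let $b=V_0+\frac12\sum_{i\geq1}V_i^{(1)}V_i$ be the It\^o drift. Let $V=(V_1,\dots,V_d)$, regarded as a matrix with the Hilbert--Schmidt norm. By \eqref{class}, both $b$ and $V$ have $C^r$-norm at most $C$. For $p\geq2$, the Burkholder--Davis--Gundy inequality in Hilbert space gives
\begin{equation}\label{BDG}
\Big\|\sum_{i=1}^d\int_0^tF_i(u)\,dB^i(u)\Big\|_p^2\leq C\int_0^t\Big\|\sum_{i=1}^d|F_i(u)|^2\Big\|_{p/2}du ,
\end{equation}
where $C$ depends only on $p$. The next lemma is classical (see \cite{KP}), apart from the attention paid to the constants.

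\begin{lemma}\label{lem:basic}
For every model and $0\leq t\leq1$,
\begin{enumerate}
\item[\rm(1)] $\|P_tf\|_{C^s}\leq C\|f\|_{C^s}$;
\item[\rm(2)] $\|X(t,x)-T_k(x,\sig_t)\|_p\leq Ct^{(k+1)/2}$ for $0\leq k\leq r+1$ and $p\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The $j$th derivative of $X(t,x)$ in $x$ along fixed unit vectors solves a linear It\^o equation. Its source terms are derivatives of $b$ and $V$ of order at most $j$, applied to derivatives of $X$ of lower order. By \eqref{BDG}, Gronwall's inequality and induction on $j\leq r$, each of its moments is bounded by a constant. The chain rule gives (1).

(2) The case $k=0$ follows from \eqref{BDG}, so let $k\geq1$. Put $L_0=V_0+\frac12\sum_{i\geq1}V_i^2$ and $a_0=1$. For $i\geq1$ put $L_i=V_i$ and $a_i=\|V_i\|_{C^{r+1}}$. For $w=v_{i_1}\cdots v_{i_l}$ let $L_w=L_{i_1}\cdots L_{i_l}$ and $a_w=a_{i_1}\cdots a_{i_l}$, and let $I_w$ be the iterated It\^o integral. The Leibniz rule gives
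\begin{equation}\label{Lw}
\|L_w\id\|_{C^{r+2-\|w\|}}\leq Ca_w\quad(1\leq\|w\|\leq r+2),\qquad\sum_{\|w\|\leq r+2}a_w^2\leq C .
\end{equation}
Writing the linear equation for the series $\sig_t$ in It\^o form shows that $\sig_t$ is obtained from $\sum_wI_ww$ by the substitution $v_0\mapsto v_0+\frac12\sum_{i\geq1} v_i^2$. This preserves weights, so
\[
T_k(x,\sig_t)=x+\sum_{1\leq\|w\|\leq k}I_w\,(L_w\id)(x).
\]
By repeated use of It\^o's formula, $X(t,x)-T_k(x,\sig_t)$ is therefore a sum of iterated It\^o integrals of two kinds. Those of the first kind have $\|w\|=k$ and integrand $(L_w\id)(X)-(L_w\id)(x)$. Those of the second kind have $\|w\|=k+1$ and integrand $(L_w\id)(X)$. By \eqref{Lw}, these integrands have $L^p$-norms at most $Ca_w\sqrt t$ and $Ca_w$, respectively. Group the words by their length and the positions of $v_0$, and apply \eqref{BDG} or Minkowski's inequality to each integration. This gives the bound $Ct^{(k+1)/2}(\sum a_w^2)^{1/2}$.
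\end{proof}

Since $Q$ is a contraction in the supremum norm, Lemma~\ref{lem:basic}(1) and the identity $P_1-Q^n=\sum_{k=0}^{n-1}Q^k(P_h-Q)P_{1-(k+1)h}$ give
\begin{equation}\label{tele}
\sup_{\|f\|_{C^s}\leq1}\|P_1f-Q^nf\|_\infty\leq Cn\sup_{\|u\|_{C^s}\leq1}\|P_hu-Qu\|_\infty .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:many}(1)}
By \cite{LV}, there is a probability measure $\nu$ on at most $d^C$ paths of bounded variation on $[0,h]$ which reproduces $E[(\sig_h,w)]$ for $\|w\|\leq2s(s-1)$. Let $\Xi=T_{s-1}(x,\sig_h)$. By the shuffle relations, every polynomial of degree at most $2s$ in $\Xi$ has the same mean under $\nu$ and under $P$. In particular, by Lemma~\ref{lem:basic}(2),
\[
E_\nu|\Xi-x|^{2s}=E|\Xi-x|^{2s}\leq Ch^s .
\]
Let $\|u\|_{C^s}\leq1$. Taylor's formula at $x$ gives $|E_\nu u(\Xi)-Eu(\Xi)|\leq Ch^{s/2}$, and Lemma~\ref{lem:basic}(2) gives $|Eu(\Xi)-P_hu(x)|\leq Ch^{s/2}$. By \eqref{tele}, $d^{Cn}$ values of $f$ suffice for the error $Cn^{1-s/2}$. Take the largest $n$ with $d^{Cn}\leq M$. If this $n$ is zero, the trivial bound $e_d(M)\leq1$ is enough.\qed

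\subsection{The new scheme}
We now fix $d$ and put $\delta=h^{(r+2)/2}$. Regard $\sig_t$ as the vector in $\R^D$ of its coordinates with $1\leq\|w\|\leq r+1$. Define $\pi:\R^D\to\delta\Z^D$ by rounding each coordinate towards zero on $[-1,1]^D$, and by $\pi=0$ elsewhere. Then $\pi$ takes at most $(3/\delta)^D\leq n^C$ values.

We have $|g-\pi g|\leq C\delta+|g|^{r+2}$, and $\|\sig_t\|_p\leq C\sqrt h$ for all $p$ and $t\leq h$. Hence $\|\sig_t-\pi\sig_t\|_p\leq C\delta$. The coefficients of $T_{r+1}$ are bounded, so Lemma~\ref{lem:basic}(2) shows that $y_t=T_{r+1}(x,\pi\sig_t)$ satisfies
\begin{equation}\label{ydelta}
\|X(t,x)-y_t\|_p\leq C\delta\qquad(0\leq t\leq h).
\end{equation}

For a map $F$, let $F^y$ denote its Taylor polynomial of degree $r-1$ at $y$. We run a Picard iteration in which the coefficients are expanded at the finitely-valued point $y_t$:
\begin{equation}\label{picard}
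Z^0_t=y_t,\qquad Z^{q+1}_t=x+\int_0^tb^{y_u}(Z^q_u)\,du+\sum_{i=1}^d\int_0^tV_i^{y_u}(Z^q_u)\,dB^i(u).
\end{equation}

\begin{lemma}\label{lem:picard}
Let $0\leq q\leq q_*=(r+2)(r-1)$.
\begin{enumerate}
\item[\rm(1)] For $t\leq h$ and $p\geq2$, $\|Z^q_t-X(t,x)\|_p\leq C(\delta h^{q/2}+\delta^r)$.
\item[\rm(2)] There are at most $n^C$ real adapted processes $\xi^q_\alpha$ on $[0,h]$, having moments of all orders and not depending on the model, such that
\[
Z^q_t=\sum_\alpha c^q_\alpha(x)\,\xi^q_\alpha(t).
\]
The vectors $c^q_\alpha(x)\in\R^N$ are deterministic. They are computed from the vector fields and their derivatives at $n^C$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $q=0$ this is \eqref{ydelta}. Suppose that it holds for $q$ and all $p$. Then $\|Z^q_t-y_t\|_{rp}\leq C\delta$. For $F=b$ and $F=V$ we have
\[
|F^y(z)-F(z')|\leq C|z-y|^r+C|z-z'| .
\]
So \eqref{BDG} yields $\|Z^{q+1}_t-X(t,x)\|_p\leq C\sqrt h\,(\delta^r+\delta h^{q/2})$.

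(2) For $q=0$, take the indicators $1_{\{\pi\sig_t=g\}}$ with $g$ in the range of $\pi$. Suppose that (2) holds for $q$. On $\{\pi\sig_u=g\}$, the integrands in \eqref{picard} are polynomials of degree less than $r$ in the $\xi^q_\alpha(u)$. Their coefficients are determined by the $c^q_\alpha(x)$ and by the derivatives of $b$ and $V$ at $T_{r+1}(x,g)$. For $q+1$ we may therefore take the constant $1$ and the It\^o integrals
\[
\int_0^t1_{\{\pi\sig_u=g\}}\,\xi^q_{\alpha_1}(u)\cdots\xi^q_{\alpha_j}(u)\,dB^i(u),\qquad0\leq j<r,\quad 0\leq i\leq d .
\]
Their number is again polynomial in $n$, and $q_*$ does not depend on $n$.
\end{proof}

Fix versions of the variables $\xi_\alpha=\xi^{q_*}_\alpha(h)$ and define the solver by
\[
\Xi(x,\omega)=\sum_\alpha c^{q_*}_\alpha(x)\,\xi_\alpha(\omega).
\]
Since $\delta h^{q_*/2}=\delta^r$, Lemma~\ref{lem:picard} and \eqref{ydelta} give
\begin{equation}\label{Xi}
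\|\Xi-X(h,x)\|_p\leq C\delta^r,\qquad\|\Xi-y_h\|_p\leq C\delta .
\end{equation}
Apply Tchakaloff's theorem to all products of an indicator $1_{\{\pi\sig_h=g\}}$ and a monomial of degree at most $2r$ in the $\xi_\alpha$. We obtain a probability measure $\nu$ on at most $n^C$ Brownian paths, and $\nu$ does not depend on the model. The new tree scheme is given by $\nu$ and $\Xi$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:few}]
The point $y_h$ is constant on each cell $\{\pi\sig_h=g\}$. Hence every polynomial of degree at most $2r$ in $\Xi-y_h$ has the same integral over the cell under $\nu$ and under $P$. In particular, \eqref{Xi} gives
\begin{equation}\label{numoment}
E_\nu|\Xi-y_h|^{2r}=E|\Xi-y_h|^{2r}\leq C\delta^{2r}.
\end{equation}

Let $s\geq2$ and $\|u\|_{C^s}\leq1$. Expand $u(\Xi)$ at $y_h$ to degree $s-1$. The polynomial parts have equal means under $\nu$ and $P$, and both remainders have mean $O(\delta^s)$ by \eqref{numoment}. Together with \eqref{Xi}, this gives $|Qu-P_hu|\leq C\delta^s+C\delta^r$. By \eqref{tele}, the global error is at most $Cn\delta^s=Cn^{-\beta}$.

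For $s=1$ we use the standard mean-square argument. The cells have the same mass under $P$ and $\nu$, so we can couple $\omega\sim P$ and $\omega'\sim\nu$ to lie in the same cell. By \eqref{ydelta}, \eqref{Xi} and \eqref{numoment}, the difference $\Delta(x)=X(h,x)(\omega)-\Xi(x,\omega')$ satisfies
\[
E|\Delta(x)|^2\leq C\delta^2,\qquad|E\Delta(x)|\leq C\delta^r\leq C\delta^2 .
\]
Use an independent copy of this coupling at each step, and let $\epsilon_k$ be the difference between the diffusion and the scheme after $k$ steps. Then $\epsilon_{k+1}=\epsilon_k+U+\Delta$, where $U$ is the difference between the increments of the exact solutions started at the two current points. Conditionally on the past, $|EU|\leq Ch|\epsilon_k|$ and $E|U|^2\leq Ch|\epsilon_k|^2$, because $b$ and $V$ are Lipschitz. Since $\delta^2|\epsilon_k|\leq\delta^2+h|\epsilon_k|^2$, we obtain
\[
E|\epsilon_{k+1}|^2\leq(1+Ch)E|\epsilon_k|^2+C\delta^2 .
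\]
Thus $\|\epsilon_n\|_2\leq C\sqrt n\,\delta=Cn^{-\beta}$.

In both cases $n^{Cn}$ values of $f$ are used. Take $n=\lfloor c\log M/\log\log M\rfloor$, and use $e_d(M)\leq1$ if $n<2$.
\end{proof}

\section{Lower bounds by Gaussian smoothing}\label{sec:gauss}
Run an algorithm on the function $0$, and let $\cP$ be the set of points that it visits. If $f$ vanishes near $\cP$, the algorithm returns the same value for $f$ and for $-f$. Its worst-case error is then at least
\begin{equation}\label{fool}
|(P_1f)(x)|\,/\,\|f\|_{C^s}.
\end{equation}
It remains to construct a suitable $f$ for every set $\cP$ of at most $M$ points.

As in \cite{HNUW}, we start from the squared distance to a convex hull and smooth it. The kernels of \cite{HNUW} are supported in small balls, which costs powers of the dimension. We use a much wider Gaussian kernel, whose effect is controlled by the Gaussian width of the hull.

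\begin{lemma}\label{lem:smooth}
Let $\cP$ be a set of at most $M$ points in a Euclidean space, where $M\geq3$. Let $0<\eta\leq R\leq1$, let $K$ be the convex hull of $0$ and $\{p\in\cP:|p|\leq R\}$, and put
\[
\tau=\frac{\eta^2}{16R\sqrt{\log M}} .
\]
There is a smooth $f\geq0$ which vanishes near $\cP$, equals $\eta^2$ on the set $\{|z|\leq R/2,\ \dist(z,K)\geq\eta\}$, and satisfies
\[
\|f\|_{C^1}\leq CR,\qquad\|f\|_{C^s}\leq C(R/\eta)^2\tau^{2-s}\quad(s\geq2).
\]
\end{lemma}
\begin{proof}
Let
\[
F(z)=\max_{y\in K}\left(\langle z,y\rangle-\tfrac12|y|^2\right)=\tfrac12|z|^2-\tfrac12\dist(z,K)^2 .
\]
This function is convex, and its gradient is the projection onto $K$. So $\nabla F$ is $1$-Lipschitz and bounded by $R$. Let $G$ be a standard Gaussian vector and $F_\tau(z)=EF(z+\tau G)$. By Jensen's inequality and the usual bound for a maximum of Gaussian variables,
\[
0\leq F_\tau-F\leq\tau E\max_{y\in K}\langle G,y\rangle\leq\tau R\sqrt{2\log(M+1)}\leq\eta^2/8 .
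\]
Hence $\psi_1(z)=(|z|^2-2F_\tau(z))/\eta^2$ is at most $0$ on $K$, and at least $3/4$ where $\dist(z,K)\geq\eta$. Fix a smooth $\chi:\R\to[0,1]$ with
\begin{equation}\label{chi}
\chi=0\ \text{ on }(-\infty,1/4],\qquad\chi=1\ \text{ on }[3/4,\infty).
\end{equation}
Put $\psi_2(z)=1-|z|^2/R^2$ and $f=\eta^2\chi(\psi_1)\chi(\psi_2)$. This function has the required values and is supported in $\{|z|\leq R\}$.

For $j\geq2$ we have $\|F_\tau^{(j)}\|\leq C\tau^{2-j}$. To see this, put two directional derivatives on $F$ and the others on the Gaussian density. Only the components of $G$ along these directions appear, so $C$ does not depend on the dimension. On $\{|z|\leq R\}$ it follows that, for $i=1,2$,
\[
\|\psi_i^{(1)}\|\leq CR/\eta^2\leq C\tau^{-1},\qquad\|\psi_i^{(j)}\|\leq C\tau^{2-j}/\eta^2\leq C\tau^{-j}\quad(j\geq2).
\]
This gives $\|f\|_{C^1}\leq CR$. Each term of $f^{(j)}$ is bounded by $C\eta^2$ times a product of such derivatives of total order $j$. If one factor has order at least two, the term is at most $C\tau^{2-j}$. If there are $j\geq2$ factors of order one, it is at most $C\eta^2(R/\eta^2)^2\tau^{2-j}$. Since $\tau\leq1$, the lemma follows.
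\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}(3)]
Take $N=d$, $x=0$, $V_0=0$ and $V_i=e_i/(4\sqrt d)$, where $e_1,\dots,e_d$ is the standard basis. Then
\begin{equation}\label{gaussmodel}
X=X(1,0)=\frac{(B^1(1),\dots,B^d(1))}{4\sqrt d}.
\end{equation}
Let $R=1$ and let $K$ be as in Lemma~\ref{lem:smooth}. We have $E\max_{y\in K}\langle X,y\rangle\leq\sqrt{(\log M)/d}$. Suppose that $3\leq M\leq e^{cd}$ with $c$ small, so that $d$ is large. With probability at least $1/2$, both $1/8\leq|X|\leq1/2$ and $\max_{y\in K}\langle X,y\rangle\leq1/128$ hold. On this event,
\[
\dist(X,K)\geq|X|-\max_{y\in K}\frac{\langle X,y\rangle}{|X|}\geq\frac1{16}.
\]
Apply Lemma~\ref{lem:smooth} with $\eta=1/16$, and then \eqref{fool}.
\end{proof}

For fixed $d$ the state itself has to record many independent pieces of the Brownian path. We let it record occupation times. Fix a smooth nonzero $\varphi:\R^2\to[0,1]$ supported in the disc of radius $1/3$ about $0$, and let
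\[
\Gamma(y)=(\varphi(y-k))_{k\in\Z^2}\in\ell^2(\Z^2).
\]
The map $\Gamma$ has bounded derivatives, and $0\leq\langle\Gamma(y),\Gamma(y')\rangle\leq1_{\{|y-y'|\leq1\}}$.

\begin{lemma}\label{lem:occ}
Let $W$ be a planar Brownian motion and $Y=\int_0^n\Gamma(W_t)\,dt$, where $n\geq3$. There are constants $c_1,c_2,C_1,C_2>0$ with the following property. Put $R_0=C_1\sqrt{n\log n}$, and suppose that $M\geq3$ and $n\geq C_2(\log M)(\log n)^2$. If $K$ is the convex hull of at most $M+1$ points of norm at most $R_0$, then
\[
P\left(|Y|\leq R_0/2,\ \dist(Y,K)\geq c_1\sqrt n\right)\geq c_2 .
\]
\end{lemma}
\begin{proof}
Let $W'$ be a conditionally independent copy of $W$ given $W_0,W_1,\dots,W_n$, and let $Y'$ be the corresponding integral. Then
\[
Y-Y'=\sum_{k=1}^nD_k,\qquad D_k=\int_{k-1}^k\left(\Gamma(W_t)-\Gamma(W'_t)\right)dt,\qquad|D_k|\leq2 .
\]
The two bridges over any unit interval may be exchanged. So the law of $(D_k)_k$ is unchanged when the $D_k$ are multiplied by independent random signs.

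Since $P(|W_t-W_u|\leq1)\leq1/(2|t-u|)$, we have
\begin{equation}\label{overlap}
E|Y|^2\leq Cn\log n,\qquad E|\langle D_k,D_l\rangle|\leq\frac C{1+|k-l|}.
\end{equation}
The function $y\mapsto E[|D_k|^2\mid W_{k-1}=y]$ is continuous, $\Z^2$-periodic and independent of $k$ and $n$. It is positive, because a Brownian bridge has full support and the integral of $\Gamma$ along a path is not determined by the end points. Hence $E|D_k|^2\geq2c_0$ for some $c_0>0$.

Let $I$ be the random set of those $k$ for which $\sum_l|\langle D_k,D_l\rangle|\leq C_0\log n$. By \eqref{overlap} and Markov's inequality, we can fix $C_0$ so that $P(k\notin I)\leq c_0/4$ for every $k$. Put $D_I=\sum_{k\in I}D_k$. The set $I$ is unaffected by sign changes, so averaging over the signs gives
\begin{equation}\label{signs}
\begin{gathered}
E\langle Y-Y',D_I\rangle=E\sum_{k\in I}|D_k|^2\geq c_0n,\\
\|D_I\|_2\leq2\sqrt n,\qquad\|Y-Y'\|_4\,\|D_I\|_4\leq Cn .
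\end{gathered}
\end{equation}
The Gram matrix of $(D_k)_{k\in I}$ has absolute row sums at most $C_0\log n$. Therefore $\sum_{k\in I}\langle D_k,y\rangle^2\leq C_0|y|^2\log n$ for all $y$. Put $\Theta=\max_{y,y'\in K}\langle y-y',D_I\rangle\geq0$. Sums with random signs are subgaussian, and $K$ has at most $M+1$ extreme points, so
\begin{equation}\label{width}
E\Theta\leq CR_0\sqrt{\log n\,\log M}.
\end{equation}

Let $c_1=c_0/16$, and let $A$ be the event that $Y$ or $Y'$ lies at distance at least $c_1\sqrt n$ from $K$. Outside $A$ we have $\langle Y-Y',D_I\rangle\leq\Theta+2c_1\sqrt n\,|D_I|$. Thus \eqref{signs} and H\"older's inequality give
\[
c_0n\leq E\Theta+c_0n/4+CnP(A)^{1/2}.
\]
If $E\Theta\leq c_0n/4$, it follows that $P(A)\geq4c_2$ for a constant $c_2>0$ which does not depend on $C_1$ or $C_2$. In that case $P(\dist(Y,K)\geq c_1\sqrt n)\geq2c_2$. Now choose $C_1\geq c_1$, using \eqref{overlap}, so that $P(|Y|>R_0/2)\leq c_2$. Finally choose $C_2$ so large that \eqref{width} implies $E\Theta\leq c_0n/4$.
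\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:few}]
Let $n=\lceil C_3(\log M)(\log\log M)^2\rceil$. For $C_3$ large, $n\geq C_2(\log M)(\log n)^2$ and $\log n\leq C\log\log M$. Choose a finite $J\subset\Z^2$ so large that $Y\in\R^J$ with probability at least $1-c_2/2$. Let $\Gamma_J$ consist of the coordinates of $\Gamma$ in $J$.

On $\R^2\times\R^J$, with points $(y,z)$, take $x=0$ and
\[
V_0(y,z)=\left(0,\ \kappa n^{-r/2}\,\Gamma_J(2\sqrt n\,y)\right),\qquad V_1=\tfrac12e_1,\qquad V_2=\tfrac12e_2 ,
\]
and let the other fields be zero. For a small constant $\kappa$, this is a model. Put $W_t=\sqrt n\,(B^1,B^2)(t/n)$. On the event $\{Y\in\R^J\}$, the $z$-component of $X(1,0)$ equals $aY$, where $a=\kappa n^{-(r+2)/2}$.

Apply Lemma~\ref{lem:smooth} in $\R^J$ to the $z$-components of the points of $\cP$, with $\eta=c_1a\sqrt n$ and $R=aR_0$. We have $R\leq1$ when $C_3$ is large, and
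\[
(R/\eta)^2\leq C\log n,\qquad\tau\geq ca\left(\frac n{\log n\,\log M}\right)^{1/2}\geq ca .
\]
Regard the resulting $f$ as a function of $(y,z)$. By Lemma~\ref{lem:occ}, $(P_1f)(0)\geq c_2\eta^2/2$. So \eqref{fool} is at least $cna^s/\log n$ if $s\geq2$, and at least $ca\sqrt{n/\log n}$ if $s=1$. In both cases it is at least $cn^{-\beta}/\log n$, which proves \eqref{few}.
\end{proof}

\section{The entropy method}\label{sec:entropy}
Lemma~\ref{lem:smooth} smooths at the scale $(\log M)^{-1/2}$. If $M$ is a fixed power of $d$, the resulting bound tends to zero as $d\to\infty$. For Theorem~\ref{thm:many}(2) we need a function whose smoothness depends only on $\log M/\log d$.

The idea is to measure how much information is needed to describe $t$ copies $u^{\otimes t}$ of a unit vector $u$. This is about $t\log d$ for a typical $u$, and at most about $\log M$ for $u\in\cP$. We represent the description length by an operator of the form $-\log\rho$, as in G\'acs's quantum algorithmic entropy \cite{Gacs}. Strong subadditivity then controls its second derivatives in $u$, after summation over $t$.

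\subsection{Construction of the operators $H_0,\dots,H_m$}
A \emph{state} is a positive semidefinite matrix $\sigma$ of trace one. Its entropy is $S(\sigma)=-\tr\sigma\log\sigma$. For a state on $(\C^d)^{\otimes t}$, let $\sigma^{(1)}$, $\sigma^{(2)}$ and $\sigma^{(12)}$ be its partial traces over the indicated factors. We need the following facts.
\begin{enumerate}
\item[(E1)] If $\rho$ is an invertible state, then $-\tr\sigma\log\rho\geq S(\sigma)$. If moreover $\sigma\leq A\rho$ for a number $A$, then $-\tr\sigma\log\rho\leq S(\sigma)+\log A$. These are Klein's inequality and a consequence of the operator monotonicity of the logarithm.
\item[(E2)] $|S(\sigma)-S(\sigma^{(1)})|\leq\log d$, by subadditivity and the triangle inequality of Araki and Lieb \cite{AL}.
\item[(E3)] $S(\sigma)+S(\sigma^{(12)})\leq S(\sigma^{(1)})+S(\sigma^{(2)})$. This is the strong subadditivity theorem of Lieb and Ruskai \cite{LR}.
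\item[(E4)] $S(\sigma)\geq-\log\tr\sigma^2$, by Jensen's inequality.
\end{enumerate}

Consider Hermitian operators $H_t$ on $(\C^d)^{\otimes t}$, $0\leq t\leq m$, which commute with all permutations of the factors and have $H_0=0$. Let $H_{t-1}^{[i]}$ be the operator on $(\C^d)^{\otimes t}$ which acts as the identity on factor $i$ and as $H_{t-1}$ on the others. Define $H_{t-2}^{[12]}$ in the same way, and put
\[
G_t=H_t-H_{t-1}^{[1]}\quad(t\geq1),\qquad J_t=H_{t-1}^{[1]}+H_{t-1}^{[2]}-H_t-H_{t-2}^{[12]}\quad(t\geq2).
\]
A \emph{plane} is a two-dimensional complex subspace of $\C^d$.

\begin{proposition}\label{prop:H}
Let $m\geq2$, and let $\cP$ be a nonempty set of at most $M$ unit vectors in $\C^d$. The operators $H_t$ can be chosen so that:
\begin{enumerate}
\item[\rm(1)] $\tr\sigma H_t\geq S(\sigma)$ for every state $\sigma$, and $H_t\leq t\log d+\log3$;
\item[\rm(2)] $\langle p^{\otimes t},H_tp^{\otimes t}\rangle\leq\log(3M)$ for every $p\in\cP$;
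\item[\rm(3)] for every plane $\cE$ and every unit vector $\psi\in\cE^{\otimes t}$,
\[
|\langle\psi,G_t\psi\rangle|\leq\log d+5m,\qquad\langle\psi,J_t\psi\rangle\geq-5m .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The families $H=(H_t)$ which satisfy (1) and (2) form a compact convex set $\mathcal H$. Condition (3) says that $\ell(H)\leq5m$ for every affine function $\ell$ of one of the three types
\[
\langle\psi,G_t\psi\rangle-\log d,\qquad-\langle\psi,G_t\psi\rangle-\log d,\qquad-\langle\psi,J_t\psi\rangle .
\]
By compactness and the minimax theorem, it suffices to treat each finite convex combination $\sum_\theta\lambda_\theta\ell_\theta$ separately. That is, we must find one $H\in\mathcal H$ at which the given combination is at most $5m$.

Let $\psi_\theta$ and $\cE_\theta$ be the vector and the plane of $\ell_\theta$, and let $\Pi_\theta$ be the orthogonal projection onto $\cE_\theta$. Put
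\[
\rho_t=\frac13\Bigg(\sum_\theta\lambda_\theta\Big(\frac{\Pi_\theta}2\Big)^{\otimes t}+\frac1{|\cP|}\sum_{p\in\cP}(pp^*)^{\otimes t}+\Big(\frac Id\Big)^{\otimes t}\Bigg),\qquad H_t=-\log\rho_t .
\]
Then $H\in\mathcal H$ by (E1). The partial trace of $\rho_t$ over any one factor is $\rho_{t-1}$.

Divide the indices $\theta$ into at most $3m$ classes, according to the type and the value of $t$. Consider a class of total weight $\lambda>0$, and the state $\sigma=\lambda^{-1}\sum\lambda_\theta\psi_\theta\psi_\theta^*$, where the sum runs over the class. Since $\psi_\theta\psi_\theta^*\leq\Pi_\theta^{\otimes t}$, we have $\sigma\leq A\rho_t$ with $A=3\cdot2^m/\lambda$. Partial traces preserve this inequality. By (E1), the mean of the appropriate $H_j$ in $\sigma$, or in one of its partial traces, exceeds the entropy of that state by an amount between $0$ and $\log A$.

It now follows from (E2) for the first two types, and from (E3) for the third, that the average of $\ell_\theta(H)$ over the class is at most $2\log A$. Summing over the classes gives
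\[
\sum_\theta\lambda_\theta\ell_\theta(H)\leq2\sum_{\text{classes}}\lambda\log\frac{3\cdot2^m}\lambda\leq2\log(9m\,2^m)\leq5m .\qedhere
\]
\end{proof}

\subsection{Smoothness of the description length}
With these operators, define for unit vectors $u\in\C^d$
\begin{equation}\label{Lambda}
\Lambda(u)=\frac2{m(m+1)\log d}\sum_{t=1}^m\langle u^{\otimes t},H_tu^{\otimes t}\rangle .
\end{equation}
This depends only on the complex line through $u$. The lines in a plane $\cE$ form a Riemann sphere $\mathbb P(\cE)$, which we equip with its round metric.

\begin{proposition}\label{prop:smooth}
Let $\log d\geq m^2$ and $s\geq3$. For every plane $\cE$,
\[
\|\Lambda\|_{C^s(\mathbb P(\cE))}\leq Cm^{(s-2)/2}.
\]
\end{proposition}
\begin{proof}
We first bound the Laplacian of $\Lambda$ on a complex neighbourhood of each point. Let $u,v$ be an orthonormal basis of $\cE$. For complex $z,w$ with $|z|,|w|\leq1/(2\sqrt m)$, put
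\[
x=u+zv,\qquad y=u+\bar wv,\qquad\Pi=\frac{xy^*}{1+zw}.
\]
The matrix $\Pi$ is holomorphic in $(z,w)$ and has trace one. On this polydisc, the numbers $|x|^m$, $|y|^m$ and $|1+zw|^{-m}$ are bounded by a constant. So is the trace norm of $\Pi^{\otimes t}$ for $t\leq m$.

Define $\tilde\Lambda(z,w)$ by replacing $\langle u^{\otimes t},H_tu^{\otimes t}\rangle$ in \eqref{Lambda} with $\tr(H_t\Pi^{\otimes t})$. Then $\tilde\Lambda(z,\bar z)=\Lambda(x/|x|)$. Let $A_t$ be the compression of $J_t+5m$ to $\cE^{\otimes t}$. It is positive semidefinite by Proposition~\ref{prop:H}(3). We claim that
\begin{equation}\label{mixed}
\begin{split}
\partial_z\partial_w\tr(H_t\Pi^{\otimes t})={}&t\tr\left(G_t\,(\partial_z\partial_w\Pi\otimes\Pi^{\otimes(t-1)})\right)\\
&-t(t-1)\tr\left(A_t\,(\partial_z\Pi\otimes\partial_w\Pi\otimes\Pi^{\otimes(t-2)})\right),
\end{split}
\end{equation}
where the second term is absent for $t=1$. By permutation invariance, \eqref{mixed} holds with $H_t$ in place of both $G_t$ and $-A_t$. All derivatives of $\Pi$ have trace zero. So we may add to $H_t$ any operator which acts as the identity on a differentiated factor, and this proves the claim.

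The compression of $G_t$ to $\cE^{\otimes t}$ has norm at most $\log d+5m\leq C\log d$. Hence the first terms in \eqref{mixed}, summed over $t$, are bounded by $Cm^2\log d$.

For the second terms, write $\partial_z\Pi=\alpha y^*$ and $\partial_w\Pi=x\gamma^*$, where $\alpha,\gamma\in\cE$ have bounded norms. The second trace in \eqref{mixed} equals
\[
(1+zw)^{2-t}\left\langle y\otimes\gamma\otimes y^{\otimes(t-2)},\ A_t\,(\alpha\otimes x^{\otimes(t-1)})\right\rangle .
\]
Put $q_t(e,e')=\langle e\otimes e'^{\otimes(t-1)},A_t(e\otimes e'^{\otimes(t-1)})\rangle\geq0$. The operator $A_t$ is positive semidefinite and symmetric in the first two factors. By the Cauchy--Schwarz inequality, the trace is therefore at most $C\left(q_t(\alpha,x)+q_t(\gamma,y)\right)$ in modulus.

These quantities telescope in $t$. For unit vectors $e,e'\in\cE$, let
\[
g_t=\langle e\otimes e'^{\otimes(t-1)},G_t(e\otimes e'^{\otimes(t-1)})\rangle .
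\]
The definitions of $G_t$ and $J_t$ give $q_t(e,e')=g_{t-1}-g_t+5m$. Hence
\[
\sum_{t=2}^mq_t(e,e')\leq|g_1|+|g_m|+5m^2\leq C\log d .
\]
The terms are nonnegative, and $|x|^m$ and $|y|^m$ are bounded. So the same estimate holds for the pairs $(\alpha,x)$ and $(\gamma,y)$. The second terms in \eqref{mixed} therefore also sum to at most $Cm^2\log d$ in modulus. We conclude that
\[
|\partial_z\partial_w\tilde\Lambda(z,w)|\leq C\qquad\text{for }|z|,|w|\leq\frac1{2\sqrt m}.
\]

In the coordinate $z$, the Laplace--Beltrami operator $\Delta$ of $\mathbb P(\cE)$ is a constant multiple of $(1+|z|^2)^2\partial_z\partial_{\bar z}$. By Cauchy's estimates, the derivatives of order $j$ of $\Delta\Lambda$ at $z=0$ are $O(m^{j/2})$. Since $u$ was arbitrary, $\|\Delta\Lambda\|_{C^j}\leq C_jm^{j/2}$ on $\mathbb P(\cE)$ for all integers $j\geq0$. By interpolation, the same holds for the H\"older norms of half-integer index $j$.

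Proposition~\ref{prop:H}(1) gives $0\leq\Lambda\leq2$. The Schauder estimate on the two-dimensional sphere \cite{GT} then gives
\[
\|\Lambda\|_{C^{j+2}}\leq C_j\left(\|\Delta\Lambda\|_{C^j}+\|\Lambda\|_\infty\right)\leq C_jm^{j/2},\qquad j=\tfrac12,\tfrac32,\dots .
\]
Take $j=s-5/2$ and $j=s-3/2$, and use the interpolation inequality $\|\Lambda\|_{C^s}^2\leq C\|\Lambda\|_{C^{s-1/2}}\|\Lambda\|_{C^{s+1/2}}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}(2)}
We use the model \eqref{gaussmodel}. Let $m_0$ be a large absolute constant, and put
\[
m=m_0+\left\lceil16\,\frac{\log M}{\log d}\right\rceil .
\]
If $d\leq M\leq\exp(c(\log d)^{3/2})$ with $c$ small, then $m\leq C\log M/\log d$ and $\log d\geq m^2$. Let $\cP$ be the set of points visited by an algorithm on the function $0$. Apply Proposition~\ref{prop:H} to the vectors $p/|p|$ with $p\in\cP\setminus\{0\}$, or to an arbitrary unit vector if there are none. For $m_0$ large, parts (1) and (2) give
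\[
\Lambda\leq1.01\ \text{ everywhere},\qquad\Lambda(p/|p|)\leq\frac{2\log(3M)}{(m+1)\log d}\leq\frac15\ \text{ for }p\in\cP\setminus\{0\}.
\]

Let $\zeta=X/|X|$, which is uniform on the real unit sphere, and let $\zeta'$ be an independent copy. The state $\sigma_t=E[(\zeta\zeta^*)^{\otimes t}]$ satisfies
\[
\tr\sigma_t^2=E\langle\zeta,\zeta'\rangle^{2t}=\frac{1\cdot3\cdots(2t-1)}{d(d+2)\cdots(d+2t-2)}\leq\left(\frac{2m}d\right)^t .
\]
By Proposition~\ref{prop:H}(1) and (E4), $E\Lambda(\zeta)\geq1-\log(2m)/\log d\geq0.99$. Since $\Lambda\leq1.01$, it follows that $P(\Lambda(\zeta)\geq3/4)\geq1/2$.

Fix a smooth $\vartheta:\R\to[0,1]$ which equals $1$ on $[1/8,1/2]$ and is supported in $[1/16,1]$. With $\chi$ as in \eqref{chi}, define on $\R^d$
\[
f(x)=\vartheta(|x|)\,\chi\left(\Lambda(x/|x|)\right).
\]
This function is nonnegative and vanishes near $\cP$. As $|X|$ and $\zeta$ are independent, $Ef(X)\geq c$.

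It remains to bound $\|f\|_{C^s}$. Let $1/16\leq|x|\leq1$, let $e\in\R^d$ be a unit vector, and choose a plane $\cE$ containing $x$ and $e$. Since $\Lambda$ is bounded, interpolation gives $\|\Lambda\|_{C^j}\leq C\|\Lambda\|_{C^s}^{j/s}$ on $\mathbb P(\cE)$ for $j\leq s$. The chain rule and Proposition~\ref{prop:smooth} then give
\[
\|\chi\circ\Lambda\|_{C^s(\mathbb P(\cE))}\leq Cm^{(s-2)/2}.
\]
The curve $t\mapsto\C(x+te)$ in $\mathbb P(\cE)$ and the function $t\mapsto\vartheta(|x+te|)$ have derivatives of order at most $s$ at $t=0$ bounded by a constant. Hence $|f^{(j)}(x)(e,\dots,e)|\leq Cm^{(s-2)/2}$ for $j\leq s$. By polarization, $\|f\|_{C^s}\leq Cm^{(s-2)/2}$. Now \eqref{fool} gives $e_d(M)\geq cm^{-(s-2)/2}$, as required.\qed

\section{The cost of simulation and Corollary~\ref{cor}}
Part (1) of Corollary~\ref{cor} follows by inverting \eqref{few}. The upper bound in part (2) follows from Theorem~\ref{thm:many}(1). For the lower bound, let $k=\lfloor c\,\varepsilon^{-2/(s-2)}\rfloor$ with $c$ small, and let $\varepsilon$ be so small that $k\geq1$. For all large $d$, the number $M=d^k$ lies in the range of Theorem~\ref{thm:many}(2), and so $e_d(d^k)>\varepsilon$.\qed

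\begin{remark}
The corollary also limits how far a sampling method can be derandomized. Suppose that, for every model, a randomized algorithm uses $M$ values of $f$ and $\ell$ random bits, and has mean absolute error at most $\varepsilon$ whenever $\|f\|_{C^s}\leq1$. Averaging over all bit strings gives a deterministic algorithm, so $2^\ell M\geq M(\varepsilon,d)$. If $M$ is polynomial in $1/\varepsilon$, then at least $\varepsilon^{-1/\beta+o(1)}$ bits are needed for fixed $d\geq2$. For $s\geq3$ and large $d$, at least $c\,\varepsilon^{-2/(s-2)}\log d$ bits are needed.
\end{remark}

\begin{remark}
These are worst-case results over smoothness classes. They do not conflict with the speed of quasi-Monte Carlo methods observed in \cite{NN} for a particular low-dimensional model. The weights of the new scheme come from an existence theorem, and we make no claim about its practical efficiency. Three questions remain open: the exact power of $\log\log M$ in \eqref{few}, the optimal order for $d=1$, and whether Theorem~\ref{thm:many}(2) extends to larger $M$. For $\exp(c(\log d)^{3/2})<M\leq e^{cd}$, parts (1) and (3) of that theorem differ by the factor $(\log d)^{(s-2)/2}$.
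\end{remark}

\end{document}
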